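\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\mA}{\underline{A}}
\newcommand{\Fin}{\mathcal Fin}
\newcommand{\Coeff}{\mathcal Coeff}
\newcommand{\SubOG}{\operatorname{Sub}^{\cO}(G)}
\newcommand{\OMackey}{\cO\text{-}\mathcal Mackey^G_k}
\newcommand{\HMackey}{\langle H\rangle^{\cO}\text{-}\mathcal Mackey^N_k}
\newcommand{\eMod}{e_{[H]}\mA^{\cO}_k\text{-}\mathcal Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
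\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the splitting of rational incomplete Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnes, Hill and K\k{e}dziorek split the category of rational incomplete Mackey functors for a finite group \(G\), with one factor for each conjugacy class of subgroups \(H\) that transfer to \(G\), and they identify the factors. We give a short proof of their theorem. The inverse of the identification is written down directly, as \(V\mapsto V(N_GH/H\times -)^{W_GH}\), and both composites are computed by decomposing finite sets into orbits. No Kan extensions or formulas for idempotents are needed. The proof works as soon as the index of the smallest subgroup that transfers to \(G\) is invertible.
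\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let \(G\) be a finite group. By theorems of Greenlees--May \cite[Appendix A]{GM} and Th\'evenaz--Webb \cite{TW}, a rational \(G\)-Mackey functor amounts to a representation of the Weyl group \(W_GH=N_GH/H\) for each conjugacy class of subgroups \(H\). Equivariant homotopy theory also produces \emph{incomplete} Mackey functors \cite{BH}, whose transfers are limited to those listed in a transfer system \(\cO\). Barnes, Hill and K\k{e}dziorek \cite{BHK} extended the splitting to this setting, and their result underlies the calculations of global dimension in \cite{BBHK}.

The existence of a splitting is a quick consequence of the structure of the Burnside ring. The substance of the theorem is the description of the factors. The purpose of this note is to obtain that description by a direct argument.

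\subsection{Main results}
Fix a transfer system \(\cO\) for \(G\), and let \(\SubOG\) be the set of subgroups \(H\) with \(H\to G\) in \(\cO\). It has a least element \(D\). We work over a commutative ring \(k\) in which \([G:D]\) is invertible. For \(k=\Q\), the following are the four main theorems of \cite{BHK}. Write \(\mA^{\cO}_k\) for the \(\cO\)-Burnside Mackey functor and \(A=\mA^{\cO}_k(G/G)\) for the \(\cO\)-Burnside ring.

\begin{MainTheorem}\label{thm:A}
There are orthogonal idempotents \(e_{[H]}\in A\), indexed by \((H)\in\SubOG/G\), with sum \(1\) and with \(e_{[H]}A\cong k\). In particular, they are primitive when \(k=\Q\).
\end{MainTheorem}

\begin{MainTheorem}\label{thm:B}
The category of \(\cO\)-Mackey functors splits as
\[
\OMackey\simeq\prod_{(H)\in\SubOG/G}\eMod .
\]
When \(k=\Q\) the splitting is maximal, in the sense that each \(e_{[H]}\mA^{\cO}_k\) is indecomposable.
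\end{MainTheorem}

Given \(H\to G\), put \(N=N_GH\) and \(W=N/H\). Let \([H]\) be the set of subgroups \(J\) for which the least element of \(\SubOG\) containing \(J\) is conjugate to \(H\). Let \(\HMackey\) be the category of \(\cO\)-Mackey functors that are defined on the finite \(N\)-sets with stabilisers in \(H\) and vanish on \(N/J\) for \(J\notin[H]\).

\begin{MainTheorem}\label{thm:C}
There are inverse equivalences
\[
R\colon \eMod\ \rightleftarrows\ \HMackey\ :\!F
\]
given by
\[
RM(Y)=M(G\times_NY),\qquad FV(X)=V(N/H\times X)^W .
\]
\end{MainTheorem}

A transfer system is \emph{disk-like} if it is generated by transfers with target \(G\). Let \(\Coeff^N_{\langle H\rangle^{\cO},k}\) be the category of contravariant functors to \(k\)-modules from the full subcategory of \(N\)-sets on the orbits \(N/J\) with \(J\subseteq H\) and \(J\in[H]\).

\begin{MainTheorem}\label{thm:D}
If \(\cO\) is disk-like, then
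\[
\OMackey\simeq\prod_{(H)\in\SubOG/G}\Coeff^{N_GH}_{\langle H\rangle^{\cO},k}.
\]
\end{MainTheorem}

The idea behind Theorem~\ref{thm:C} is that an \(e_{[H]}\mA^{\cO}_k\)-module \(M\) vanishes at the intersection of two distinct conjugates of \(H\). As far as \(M\) can tell, the projection \(G/H\times X\to X\) is therefore a Galois cover with group \(W\), and
\[
M(X)\cong M(G/H\times X)^W .
\]
The right hand side depends only on \(RM\), so we use it to define \(F\).

\subsection{Connection to earlier work}
The only earlier proof of Theorem~\ref{thm:C} that we know is that of \cite{BHK}. It extends a Mackey functor from the subconjugates of \(H\) by both left and right Kan extension. It then computes the values and structure maps of the two extensions, using an analysis of the subgroups lying above \([H]\), and proves that they agree rationally. A M\"obius inversion formula for \(e_{[H]}\) identifies their image, and a last step passes from \(G\) to \(N\). Here these steps are replaced by Section~\ref{sec:pieces}. The gain comes from working with all finite \(G\)-sets at once: \(FV\) is visibly a Mackey functor, and its structure maps never have to be computed.

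The statements, the classes \([H]\) and the use of intersections of conjugates of \(H\) are due to \cite{BHK}, and Theorems~\ref{thm:A} and~\ref{thm:B} have the same standard proof here as there. The functor \(F\) generalises the formula \(X\mapsto\Map_W(X^H,V)\) familiar from the complete case; see \cite[Section 4]{BK} for the approach of Greenlees and May, and \cite[Section 11.6]{Bouc} and \cite{BDM} for modules over Green functors. The construction \(M(S\times-)\), and its comparison with \(M\) by restriction and transfer, come from Dress's induction theory \cite{Dress}. The description of disk-like transfer systems that we use is Rubin's \cite[Lemma A.7]{Rubin}. We include proofs of everything we need beyond the basic formalism of spans.

\subsection{Notation}
All sets with a group action are finite. We write \(G_s\) for the stabiliser in \(G\) of a point \(s\), and \((H)\) for the conjugacy class of \(H\). An arrow between subgroups always denotes a relation in \(\cO\).

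\section{Background}

\subsection{Transfer systems and inseparability}

\begin{definition}
A \emph{transfer system} is a partial order \(\to\) on the subgroups of \(G\) that refines inclusion, is invariant under conjugation, and satisfies the restriction axiom: \(K\to H\) and \(L\subseteq H\) imply \(K\cap L\to L\).
\end{definition}

If \(H\to G\) and \(K\to G\), then \(H\cap K\to K\to G\). Hence \(\SubOG\) is closed under intersection, and every subgroup \(J\) lies in a least element \(\overline J\) of \(\SubOG\). For \(H\to G\), the \emph{inseparability class} of \(H\) is
\[
[H]=\{J\mid \overline J\text{ is conjugate to }H\}.
\]
Since \(H\) contains \(D=\overline{\{1\}}\), the order of \(W_GH\) divides \([G:D]\), and so is a unit in \(k\).

A \(G\)-set \(S\) is \emph{admissible} if \(G_s\to G\) for all \(s\in S\). In that case \(J\subseteq G_s\) if and only if \(\overline J\subseteq G_s\), so
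\begin{equation}\label{eq:closure}
S^J=S^{\overline J}.
\end{equation}

\subsection{Incomplete Mackey functors}
Let \(N\) be a subgroup of \(G\) and \(H\) a normal subgroup of \(N\). Write \(\Fin^N_H\) for the category of \(N\)-sets whose stabilisers lie in \(H\). It is closed under disjoint unions and pullbacks, and \(\Fin^G_G\) is the category \(\Fin^G\) of all finite \(G\)-sets. A map \(f\colon U\to Y\) is \emph{admissible} if \(\Stab(u)\to\Stab(f(u))\) for all \(u\in U\). Admissible maps are stable under composition and pullback.

\begin{definition}[{cf.\ \cite[Definitions 7.21 and 7.24]{BH}}]
An \emph{\(\cO\)-Mackey functor on \(\Fin^N_H\)} is a product preserving functor to \(k\)-modules from the category of spans \(X\leftarrow U\to Y\) in \(\Fin^N_H\) with admissible right leg. Those on \(\Fin^G\) form the category \(\OMackey\).
\end{definition}

Thus a Mackey functor \(M\) has functorial restrictions \(f^*\) along all maps and functorial transfers \(f_*\) along admissible maps. It takes disjoint unions to direct sums, and it satisfies \emph{base change}: \(h^*f_*=f'_*h'^*\) when \(f'\) and \(h'\) complete \(f\) and \(h\) to a pullback square. A span \(X\leftarrow U\to Y\) acts as the sum of its restrictions to the orbits of \(U\), and an orbit on which \(M\) vanishes contributes nothing.

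\begin{lemma}\label{lem:precompose}
Let \(P\) and \(P'\) be functors between two categories of the form \(\Fin^N_H\) that preserve disjoint unions, pullbacks and admissible maps. Let \(M\) be an \(\cO\)-Mackey functor on their target. Then \(M\circ P\) and \(M\circ P'\) are \(\cO\)-Mackey functors. If \(\alpha\colon P\Rightarrow P'\) is a natural transformation whose naturality squares are pullbacks, then \(\alpha^*\colon M\circ P'\to M\circ P\) is a map of Mackey functors.
\end{lemma}

\begin{proof}
The first claim is immediate from the axioms. The map \(\alpha^*\) commutes with restrictions by naturality and with transfers by base change.
\end{proof}

Let \(S\) be an admissible \(G\)-set and \(Y\in\Fin^N_H\). The projection \(p\colon S\times Y\to Y\) is admissible by the restriction axiom, and we let \(S\) act on \(M(Y)\) by \(p_*p^*\). For \(Y=N/J\), the orbits of \(S\times Y\) correspond to the \(J\)-orbits of \(S\), and so
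\begin{equation}\label{eq:action}
S\cdot m=\sum_{s\in J\backslash S}\tr_{J\cap G_s}^{J}\res^{J}_{J\cap G_s}(m)
\qquad\text{for } m\in M(N/J).
\end{equation}
Here \(\tr\) and \(\res\) are taken along \(N/(J\cap G_s)\to N/J\). Each \(s\in S^J\) contributes \(m\) to the sum.

\section{Splitting the category}

The ring \(A\) is the Grothendieck ring of admissible \(G\)-sets, tensored with \(k\). It has a basis consisting of the orbits \(G/K\) with \((K)\in\SubOG/G\).

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Consider the ring homomorphism
\[
A\longrightarrow\prod_{(H)\in\SubOG/G}k,\qquad S\longmapsto\big(|S^H|\big)_{(H)} .
\]
The number \(|(G/K)^H|\) is zero unless \(H\) is subconjugate to \(K\), and it is \(|W_GH|\) when \(K=H\). Listing the classes by increasing order of subgroup, we obtain a triangular matrix with units on the diagonal. So the homomorphism is an isomorphism, and we let \(e_{[H]}\) correspond to the identity of the factor indexed by \((H)\).
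\end{proof}

By \eqref{eq:closure}, the mark of \(e_{[H]}\) at an arbitrary subgroup \(J\) is \(1\) if \(J\in[H]\) and \(0\) otherwise. In the complete rational Burnside ring, \(e_{[H]}\) is therefore the sum of the usual idempotents over the conjugacy classes in \([H]\).

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let \(M\in\OMackey\). By base change, the action of an admissible \(G\)-set on \(M\) commutes with restrictions and transfers, and \(S\times T\) acts as the composite of the actions of \(S\) and \(T\). So \(A\) acts on \(M\), naturally in \(M\). This is the usual action of the endomorphism ring of the monoidal unit \(\mA^{\cO}_k\), and modules over the direct factor \(e_{[H]}\mA^{\cO}_k\) of the unit are just the Mackey functors on which \(e_{[H]}\) acts as the identity. We have \(M=\bigoplus_{(H)}e_{[H]}M\), and every map of Mackey functors preserves this decomposition. This gives the splitting. By the Yoneda lemma, the endomorphism ring of \(e_{[H]}\mA^{\cO}_k\) is \(e_{[H]}A\cong k\), which has no non-trivial idempotents when \(k=\Q\).
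\end{proof}

From now on we use the factors only through the following description.

\begin{lemma}\label{lem:scalar}
An \(\cO\)-Mackey functor \(M\) lies in \(\eMod\) if and only if every admissible \(G\)-set \(S\) acts on \(M\) as multiplication by \(|S^H|\).
\end{lemma}

\begin{proof}
Both conditions say that \(A\) acts through its projection to the factor indexed by \((H)\).
\end{proof}

\section{Identifying the split pieces}\label{sec:pieces}

Fix \(H\to G\), and put \(N=N_GH\) and \(W=N/H\). The group \(W\) acts on \(G/H\) and on \(N/H\) by right translation.

\subsection{Small subgroups}
Call a subgroup \(J\) \emph{small} if \(\overline J\subsetneq H\), or equivalently if \(J\subseteq H\) and \(J\notin[H]\). Subgroups and \(N\)-conjugates of small subgroups are small. Since \(\SubOG\) is closed under intersection,
\begin{equation}\label{eq:small}
H\cap K\text{ is small whenever }K\to G\text{ and }H\not\subseteq K .
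\end{equation}
In particular, \(H\cap gHg^{-1}\) is small for every \(g\notin N\).

The category \(\HMackey\) consists of the \(\cO\)-Mackey functors \(V\) on \(\Fin^N_H\) with \(V(N/J)=0\) for all small \(J\).

\begin{lemma}\label{lem:vanish}
If \(M\in\eMod\) and \(J\) is small, then \(M(G/J)=0\).
\end{lemma}

\begin{proof}
By induction on \(|J|\), we may assume that \(M\) vanishes at all proper subgroups of \(J\). Let \(S=G/\overline J\). By \eqref{eq:action} and \eqref{eq:closure}, \(S\) acts on \(M(G/J)\) as the unit \(|S^J|=|W_G\overline J|\). By Lemma~\ref{lem:scalar}, it also acts as \(|S^H|=0\).
\end{proof}

\subsection{The equivalence}
The functors
\[
G\times_N-\colon\Fin^N_H\to\Fin^G\qquad\text{and}\qquad N/H\times-\colon\Fin^G\to\Fin^N_H
\]
preserve disjoint unions and pullbacks. They preserve admissible maps as well: the stabiliser of \([g,y]\) is \(g\Stab(y)g^{-1}\), and that of \((nH,x)\) is \(H\cap G_x\), so the conjugation and restriction axioms apply. The group \(W\) acts on the second functor by natural automorphisms. By Lemma~\ref{lem:precompose}, the formulas
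\[
RM(Y)=M(G\times_NY),\qquad FV(X)=V(N/H\times X)^W
\]
therefore define \(\cO\)-Mackey functors. Lemma~\ref{lem:vanish} says that \(R\) takes \(\eMod\) to \(\HMackey\).

\begin{lemma}\label{lem:lands}
If \(V\in\HMackey\), then \(FV\in\eMod\).
\end{lemma}

\begin{proof}
The action of an admissible \(G\)-set \(S\) on \(FV(X)\) is the restriction of its action on \(V(N/H\times X)\). By Lemma~\ref{lem:scalar}, it suffices to show that \(S\) acts as \(|S^H|\) on \(V(N/J)\) for each \(J\subseteq H\). In \eqref{eq:action}, each \(s\in S^H\) contributes the identity. If \(s\notin S^H\), then \(J\cap G_s\subseteq H\cap G_s\) is small by \eqref{eq:small}, so \(s\) contributes zero.
\end{proof}

\begin{proposition}\label{prop:FR}
For \(M\in\eMod\), there is a natural isomorphism \(M\cong FRM\).
\end{proposition}

\begin{proof}
The natural \(W\)-equivariant isomorphism
\[
G\times_N(N/H\times X)\cong G/H\times X,\qquad [g,(nH,x)]\mapsto(gnH,gx),
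\]
identifies \(FRM(X)\) with \(M(G/H\times X)^W\). The projection \(p\colon G/H\times X\to X\) is \(W\)-invariant and its naturality squares are pullbacks. So Lemma~\ref{lem:precompose} gives a map of Mackey functors
\[
p^*\colon M(X)\longrightarrow M(G/H\times X)^W .
\]
We claim that \(|W|^{-1}p_*\) is its inverse. By Lemma~\ref{lem:scalar}, \(p_*p^*=|(G/H)^H|=|W|\).

By base change, \(p^*p_*\) is induced by the span of projections
\[
G/H\times X\longleftarrow G/H\times G/H\times X\longrightarrow G/H\times X .
\]
Consider a point \((gH,g'H,x)\) of the middle set, and put \(a=g^{-1}g'\). If \(a\notin N\), its stabiliser is conjugate to a subgroup of the small group \(H\cap aHa^{-1}\), so its orbit contributes nothing by Lemma~\ref{lem:vanish}. The points with \(a\in N\) form the disjoint union of the graphs of the automorphisms \(w\in W\) of \(G/H\times X\). Hence \(p^*p_*=\sum_{w\in W}w^*\), which is multiplication by \(|W|\) on invariants.
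\end{proof}

\begin{proposition}\label{prop:RF}
For \(V\in\HMackey\), there is a natural isomorphism \(RFV\cong V\).
\end{proposition}

\begin{proof}
Let \(j\colon Y\to G\times_NY\) be the inclusion \(y\mapsto[1,y]\) of the fibre over the identity coset in \(G/N\), and let \(q\colon N/H\times Y\to Y\) be the projection. The naturality squares of both are pullbacks, so Lemma~\ref{lem:precompose} gives maps of Mackey functors
\[
RFV(Y)=V\big(N/H\times(G\times_NY)\big)^W\xrightarrow{\ (1\times j)^*\ }V(N/H\times Y)^W\xleftarrow{\ q^*\ }V(Y).
\]
A point outside the image of \(1\times j\) has the form \((nH,[g,y])\) with \(g\notin N\). Its stabiliser lies in \(H\cap gHg^{-1}\), which is small. So \(V\) vanishes on the complement of the image, and \((1\times j)^*\) is an isomorphism.

For \(q^*\), we may assume that \(Y=N/J\) with \(J\subseteq H\). As \(J\) acts trivially on \(N/H\), the set \(N/H\times Y\) consists of \(|W|\) orbits. Each is mapped isomorphically to \(Y\) by \(q\), and \(W\) permutes them simply transitively. Thus \(V(N/H\times Y)\cong\prod_WV(Y)\), with \(W\) permuting the factors, and \(q^*\) is the diagonal. It is therefore an isomorphism onto the invariants.
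\end{proof}

Propositions~\ref{prop:FR} and~\ref{prop:RF} complete the proof of Theorem~\ref{thm:C}.

\begin{remark}
In \cite{BHK} the factor is also described as the category of Mackey functors that are defined on \(G\)-sets with stabilisers subconjugate to \(H\) and vanish outside \([H]\). The argument above gives this too. On such a functor \(S\) acts as \(|S^H|\), by the proof of Lemma~\ref{lem:lands}. The two propositions then apply unchanged, and show that \(R\) is an equivalence from this category to \(\HMackey\).
\end{remark}

\subsection{Disk-like transfer systems}

\begin{lemma}\label{lem:disk}
If \(\cO\) is disk-like and \(J\to L\) with \(J\subsetneq L\subseteq H\), then \(J\) is small.
\end{lemma}

\begin{proof}
The pairs \((L\cap K,L)\), with \(K\to G\) and \(L\) arbitrary, form a transfer system; transitivity holds because \(\SubOG\) is closed under intersection. This transfer system contains the generators of \(\cO\), and hence all of \(\cO\). So \(J=L\cap K\) for some \(K\to G\). Since \(J\neq L\), we have \(H\not\subseteq K\), and \(J\subseteq H\cap K\) is small by \eqref{eq:small}.
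\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Theorems~\ref{thm:B} and~\ref{thm:C}, it suffices to show that the forgetful functor \(\HMackey\to\Coeff^N_{\langle H\rangle^{\cO},k}\) is an equivalence. Call an orbit small if its stabilisers are small. An orbit that maps to a small orbit is itself small. So an object of \(\Coeff^N_{\langle H\rangle^{\cO},k}\) extends, by zero on small orbits and then additively, to a contravariant functor \(V\) on \(\Fin^N_H\).

Let \(f\colon U\to Y\) be admissible, with \(U\) an orbit. If \(U\) is small, then \(V(U)=0\) and \(f_*\) must be zero. Otherwise \(f\) is injective by Lemma~\ref{lem:disk}, and \(f_*\) must be the inclusion of the summand \(V(U)\cong V(f(U))\) of \(V(Y)\). So the transfers are forced, and all natural transformations commute with them.

These transfers do satisfy the axioms. Indeed, \((gf)_*=g_*f_*\) and \(h^*f_*=f'_*h'^*\) are identities between maps out of \(V(U)\), so we need only check them when \(U\) is an orbit that is not small. Then \(f\), \(gf\) and \(f'\) are all injective, and the identities are immediate for inclusions of summands.
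\end{proof}

\section{Examples}

We first read off the values of \(F\) on orbits, recovering those found in \cite{BHK}.

\begin{example}\label{ex:values}
As an \(N\)-set, \(G/L\) is the disjoint union of the orbits \(N/L_g\), where \(L_g=N\cap gLg^{-1}\) and \(g\in N\backslash G/L\). The group \(W\) permutes the orbits of \(N/H\times N/L_g\) transitively. One of them is \(N/(H\cap L_g)\), and its stabiliser is the image of \(L_g\) in \(W\). Hence
\[
FV(G/L)\cong\bigoplus_{g\in N\backslash G/L}V\big(N/(H\cap gLg^{-1})\big)^{L_g}.
\]
\end{example}

\begin{example}
Let \(\cO\) be the complete transfer system. Every proper subgroup of \(H\) is small, so \(V\) is just a \(k[W]\)-module. The orbits of \(N/H\times X\) that are not small are indexed by \(X^H\), and so \(FV(X)\cong\Map_W(X^H,V)\). This is the splitting of Greenlees--May and Th\'evenaz--Webb.
\end{example}

\begin{example}
Let \(G=C_6\), and let \(\cO\) have non-identity transfers \(C_2\to C_6\) and \(C_1\to C_3\). Then \(D=C_2\), so we may take \(k=\Z[1/3]\). The inseparability classes are \(\{C_1,C_2\}\) and \(\{C_3,C_6\}\). For \(H=C_6\), the functor \(F\) is extension by zero. For \(H=C_2\), the data of \(V\) is the equivariant restriction map \(V(C_6/C_2)\to V(C_6/C_1)\), and Example~\ref{ex:values} supplies the other two values:
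\[
FV(C_6/C_6)=V(C_6/C_2)^{C_3},\qquad FV(C_6/C_3)=V(C_6/C_1)^{C_3}.
\]
\end{example}

\end{document}
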